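\documentclass[12pt]{elsarticle}

\usepackage{amsthm,amsmath,amssymb,paralist}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Making things into themselves by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A class of sets is made into itself by a numbering of all left-r.e.\ sets
when the class contains its own index set. Stephan and Teutsch proved that
this can be arranged for the Martin-L\"of random sets and determined the
singleton classes for which it can be arranged. They also showed that the
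left-r.e.\ sets, ordered by inclusion up to finite differences, have minimal
and maximal members. We give simpler proofs of these three theorems in full.
A greedy choice inside one recursive tree produces the random index set, the
singleton theorem needs no Friedberg numbering, and a single pigeonhole
argument yields both a minimal and a maximal set without any use of
randomness.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent
Programs can talk about their own names. By Kleene's Recursion Theorem there
is an index $e$ with $W_e=\{e\}$, and A.~W.~Miller \cite{Mil08} studied more
generally the r.e.\ sets all of whose elements are indices of the set. One
can ask for more when the numbering is not fixed in advance. Stephan and
Teutsch \cite{ST14} did so for numberings of the left-r.e.\ sets, a setting
which goes back to Brodhead and Kjos-Hanssen \cite{BK09}. They asked which
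classes can be ``made into themselves'', that is, made to contain their own
index set.

The abstract of \cite{ST14} announces three theorems, and we treat all
three. We know of no proofs besides the original ones, so it is with these
that we compare.

The first theorem says that any class which contains the Martin-L\"of random
sets and no recursive set can be made into itself
\cite[Corollary~2.5]{ST14}. Its proof builds on the indifferent sets of
Figueira, Miller and Nies \cite{FMN09}. It combines a low random set, the
Ample Excess Lemma, a construction of sparse retraceable sets and an
estimate of prefix-free complexity. We replace these four ingredients by one
greedy construction, which chooses the random set and its indifferent
positions together (Theorem~\ref{thm:random}).

The second theorem characterises the left-r.e.\ sets which can be their own
index set \cite[Theorem~4.1]{ST14}. The original argument relies on the
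Friedberg numbering from \cite{BK09} and handles finite and infinite sets
separately. We write the required numbering down directly
(Theorem~\ref{thm:singleton}).

The third theorem provides minimal and maximal left-r.e.\ sets
\cite[Theorem~6.2]{ST14}. Stephan and Teutsch code segments of Chaitin's
$\Omega$ into the positions of markers and show that a counterexample to
minimality or maximality would compress $\Omega$. Our proof needs neither
$\Omega$ nor Kolmogorov complexity, and it has no priority argument. It
rests on the fact that $n$ numbers cannot meet $n+1$ disjoint blocks
(Theorem~\ref{thm:minmax}).

The three proofs are independent of each other and use no result of
\cite{ST14}. Each section says which ideas it retains from earlier work.

\begin{nota}
We identify a set $X\subseteq\N$ with its characteristic sequence and write
$X\restr n$ for its first $n$ bits. Juxtaposition denotes concatenation, and
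$K$ is the halting set. We write $X\subseteq^*Y$ if $X-Y$ is finite, and
$X\subset^*Y$ if moreover $Y-X$ is infinite. A \emph{left-r.e.\
approximation} is a uniformly recursive sequence of sets
$X_0\leq_\lex X_1\leq_\lex\ldots$, where $\leq_\lex$ is the lexicographic
order. Such a sequence converges pointwise, and its limit is called
\emph{left-r.e.} The finite sets $X_s\cap\{0,\ldots,s-1\}$ then form a
left-r.e.\ approximation with the same limit.
\end{nota}

\begin{defn}
A \emph{left-r.e.\ numbering} $\beta$ is a sequence of sets $\beta_e$ with
left-r.e.\ approximations $\beta_{e,s}$ which are recursive uniformly in $e$
and $s$. It is \emph{universal} if it lists every left-r.e.\ set. It is
\emph{acceptable} (\emph{$K$-acceptable}) if every left-r.e.\ numbering has
the form $e\mapsto\beta_{f(e)}$ with $f$ recursive ($K$-recursive).
\end{defn}

\noindent
Throughout, $\alpha$ denotes the following standard numbering. Let
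$\alpha_{e,s}$ be the lexicographically largest finite set whose canonical
index has entered $W_e$ by stage $s$, or $\emptyset$ if there is none. From
any left-r.e.\ approximation one obtains an $\alpha$-index of its limit by
enumerating the truncated sets above. So $\alpha$ is universal and
acceptable, and each $\alpha_{e,s}$ is an explicitly given finite set.

\begin{defn}[Stephan and Teutsch \cite{ST14}]
A class $\C$ \emph{can be made into itself} if $\{e:\beta_e\in\C\}$ belongs
to $\C$ for some universal left-r.e.\ numbering $\beta$.
\end{defn}

\section{Making the random sets into themselves}

\noindent
In this section ``random'' means Martin-L\"of random. We use only the
following textbook facts about this notion \cite{DH10,Nie09}.
\begin{enumerate}[(a)]
\item There is an infinite recursive tree $T$ of binary strings all of whose
infinite branches are random.
\item A $\Pi^0_1$ class with a random member has positive measure.
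\item For each binary string $\tau$, the set $\tau X$ is random iff $X$ is.
\end{enumerate}
The leftmost branch of $T$ is a left-r.e.\ random set. We call it $L$ and
fix a left-r.e.\ approximation $L_0,L_1,\ldots$ of it by finite sets.

A universal numbering has to spend infinitely many indices on sets whose
membership in a given class we cannot control. We mark these indices with
stars and arrange that the index set is random whatever happens there. In
the language of Figueira, Miller and Nies \cite{FMN09}, the stars form a
co-r.e.\ indifferent set. The existence of such sets is due to them, as is
the idea of finding indifferent positions by flipping bits within a
$\Pi^0_1$ class.

\begin{defn}
A \emph{pattern} is a finite or infinite sequence over $\{0,1,{*}\}$. Its
\emph{fillings} are the binary sequences obtained by replacing each star by
a bit.
\end{defn}

\begin{lemma}\label{lem:stars}
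There is a recursive sequence of patterns $z_s$ of length $s$ such that,
with $S_s=\{e<s:z_s(e)={*}\}$,
\begin{enumerate}[\scshape (i)]
\item $S_{s+1}$ is an initial segment, possibly empty, of $S_s\cup\{s\}$;
\item the $z_s$ converge pointwise to a pattern $Z$ which has infinitely
many stars and only random fillings.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a finite pattern \emph{fits} if all its fillings lie in $T$. This
property is decidable and passes to prefixes. The stars cut a finite pattern
$\rho_0{*}\rho_1{*}\ldots{*}\rho_k$ into binary, possibly empty, pieces
$\rho_i$. Order the patterns of a given length by the first piece in which
they differ: shorter pieces come first, and pieces of equal length are
compared lexicographically.

Let $z_0$ be empty. A \emph{candidate} for $z_{s+1}$ is a fitting pattern of
length $s+1$ whose stars obey (\textsc{i}); for example, any string of that
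length in $T$ is one. Let $z_{s+1}$ be the least candidate.

To prove (\textsc{ii}), suppose that $\sigma$ is a prefix of almost all
$z_s$ and is either empty or ends in a star. We show that the same holds for
some longer pattern. Iterating this gives a limit $Z$ with infinitely many
stars, and every filling of $Z$ is a branch of $T$.

\emph{There is room for another star.} Let $Q$ be the $\Pi^0_1$ class of all
sets $Y$ such that every prefix of $\sigma Y$ fits. Since $\sigma$ has
arbitrarily long fitting extensions, $Q$ is nonempty by K\"onig's Lemma. Its
members are random by (a) and (c), so it has positive measure by (b). By
Lebesgue density, $Q$ takes up more than half of the measure of the
extensions of some string $\tau$. Flipping a fixed bit beyond $\tau$
preserves measure and must therefore send some member of $Q$ to another one.
So for every sufficiently large $e$ there is an infinite pattern
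\[
V_e=\sigma\rho{*}Y,\qquad |\sigma\rho|=e,\qquad \rho\text{ and }Y\text{ binary},
\]
all of whose prefixes fit.

\emph{Almost every $z_s$ has a star beyond $\sigma$.} Suppose that $z_e$ has
none, where $e$ is so large that $V_e$ exists and all $z_s$ with $s\geq e$
extend $\sigma$. We claim that for all $s\geq e$ the set $S_s\cup\{s\}$
begins with the star positions of $\sigma$ followed by $e$. This is true for
$s=e$. If it is true for $s$, then $V_e\restr(s+1)$ is a candidate for
$z_{s+1}$, and it precedes every candidate which extends $\sigma$ without a
further star. Hence $z_{s+1}$ has a further star, and (\textsc{i}) gives
$e\in S_{s+1}$ and the claim for $s+1$. So all later patterns have a star
at~$e$.

\emph{The next piece settles.} By (\textsc{i}), when the first star beyond
$\sigma$ disappears, no star beyond $\sigma$ is left. Thus for all large $s$
the pattern $z_s$ begins with $\sigma\rho_s{*}$, where the $\rho_s$ are
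binary strings of one fixed length. Since $z_{s+1}\restr s$ was a candidate
for $z_s$, we have $\rho_s\leq_\lex\rho_{s+1}$. So $\rho_s$ is eventually
constant.
\end{proof}

\noindent
We turn the patterns into a numbering by the method of
\cite[Lemma~2.3]{ST14}: an index which loses its star keeps what it has
written so far and appends either a finite or a random tail.

\begin{thm}\label{thm:random}
There is a $K$-acceptable universal left-r.e.\ numbering $\beta$ such that
$\{e:\beta_e\in\C\}$ is random for every class $\C$ which contains all random
sets and no finite set. In particular, every such class can be made into
itself.
\end{thm}

\begin{proof}
Given $e$, let $n=|S_e|$ and put $\beta_{e,s}=\alpha_{n,s}$ until a stage
$t>e$ with $z_t(e)\neq{*}$ is reached. If this happens, write
$\alpha_{n,t}=\tau000\ldots$ and for $s\geq t$ put
\[
\beta_{e,s}=\tau L_{r(s)},\qquad
r(s)=|\{u: t\leq u\leq s\text{ and }z_u(e)=1\}|.
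\]
This is a left-r.e.\ approximation, uniformly in $e$. By (\textsc{i}), a
position which carries a bit never carries a star later. Hence $\beta_e$ is
finite if $Z(e)=0$, and it is the random set $\tau L$ if $Z(e)=1$. So
$\{e:\beta_e\in\C\}$ is a filling of $Z$ and is therefore random.

Let $i_0<i_1<\ldots$ be the star positions of $Z$. By (\textsc{i}), no star
below $i_n$ disappears after stage $i_n$. Thus $|S_{i_n}|=n$ and
$\beta_{i_n}=\alpha_n$. As $n\mapsto i_n$ is $K$-recursive, $\beta$ is
universal and $K$-acceptable.
\end{proof}

\section{Sets which are their own index sets}

\noindent
To make $\{A\}$ into itself one has to list all left-r.e.\ sets other than
$A$, but repetitions in this list do no harm. It is enough to guess a length
at which a set differs from $A$ and to send wrong guesses to $\N$. Such
guesses occur in \cite{BK09}, and unwanted indices are sent to $\N$ for
another purpose in \cite[Theorem~7.3]{ST14}. The rule below for $e\notin R$
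is the one which Stephan and Teutsch use for infinite $A$; we observe that
it works for every nonempty $A$.

\begin{thm}\label{thm:singleton}
Let $A$ be left-r.e. Then $\{A\}$ can be made into itself iff $A$ is
nonempty and is disjoint from some infinite r.e.\ set.
\end{thm}

\begin{proof}
Suppose that $\gamma$ is universal and $A=\{e:\gamma_e=A\}$. Some index names
$A$ and some index does not, so $A\neq\emptyset$ and there is an
$m\notin A$. The set $\{e:\{0,\ldots,m\}\subseteq\gamma_e\}$ is disjoint from
$A$, and it is infinite by universality. It is r.e.\ because a left-r.e.\
approximation never leaves the prefix $1^{m+1}$ once it has reached it.

Conversely, let $A$ be nonempty and disjoint from an infinite r.e.\ set.
Choose an infinite recursive subset $R$ of the latter and a recursive
bijection $(n,k)\mapsto r_{n,k}$ from $\N^2$ to $R$. Fix a left-r.e.\
approximation $A_s$ of $A$. For $e=r_{n,k}$ let
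\[
\gamma_{e,s}=
\begin{cases}
\N&\text{if $\alpha_{n,t}\restr k=A_t\restr k$ for some $t$ with $k\leq t\leq s$,}\\
\alpha_{n,s}&\text{otherwise.}
\end{cases}
\]
For $e\notin R$ let $\gamma_{e,s}=A_t$ for the largest $t\leq s$ with
$e\in A_t$, and let $\gamma_{e,s}=\emptyset$ if there is no such $t$. Both
rules give left-r.e.\ approximations.

If $e=r_{n,k}$, then $\gamma_e$ either equals $\N$ or differs from $A$ below
$k$, so $\gamma_e\neq A$. If $e\notin R\cup A$, then $\gamma_e$ either is
empty or contains $e$, so again $\gamma_e\neq A$. If $e\in A$, then
$\gamma_e=A$. Thus $A$ is its own index set, and it has an index because it
is nonempty. Finally, if $\alpha_n\neq A$, pick $x$ with
$\alpha_n(x)\neq A(x)$ and a stage $k>x$ by which both approximations have
settled at $x$. Then $\gamma_{r_{n,k}}=\alpha_n$. So $\gamma$ is universal.
\end{proof}

\section{Minimal and maximal sets from pigeonholes}

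\noindent
Friedberg \cite{Fri58} showed that there are maximal r.e.\ sets. Stephan and
Teutsch carried the notion over to left-r.e.\ sets, together with its dual.

\begin{defn}[Stephan and Teutsch \cite{ST14}]
An infinite left-r.e.\ set $A$ is \emph{minimal} if no left-r.e.\ set $E$
satisfies $\emptyset\subset^*E\subset^*A$. A coinfinite left-r.e.\ set $B$ is
\emph{maximal} if no left-r.e.\ set $E$ satisfies $B\subset^*E\subset^*\N$.
\end{defn}

\noindent
We keep the layout of \cite[Theorem~6.2]{ST14}. There is one marker in each
of a sequence of intervals, its position has a coarse and a fine coordinate,
and the event to be prevented is that $E$ skips one marker and uses the
next. What changes is the choice of coordinates. The coarse one is a block
which the first few left-r.e.\ sets are not about to use. The fine one
counts how often the next marker has changed its block. Each such change is
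thus accompanied by a lexicographic increase further to the left.

\begin{thm}\label{thm:minmax}
There exist a minimal left-r.e.\ set and a maximal left-r.e.\ set.
\end{thm}

\begin{proof}
Fix a bit $b$. We build a set $X$ which is minimal if $b=1$ and maximal if
$b=0$. Split $\N$ into consecutive intervals $I_1,I_2,\ldots$, where $I_n$
starts at $m_n$ and consists of $n$ consecutive \emph{blocks} of length
\[
\ell_n=n(n+3)2^{m_n}.
\]
For $e<n$ let $u_{e,n,s}$ be the least $x\geq m_n$ with $\alpha_{e,s}(x)=b$,
or $\infty$ if there is none. Let $J_{1,s}=I_1$, and let $J_{n+1,s}$ be the
first of the $n+1$ blocks of $I_{n+1}$ which contains none of the $n$ values
$u_{0,n,s},\ldots,u_{n-1,n,s}$. Put
\[
k_{n,s}=|\{t<s:J_{n+1,t}\neq J_{n+1,t+1}\}|,\qquad
x_{n,s}=
\begin{cases}
\max J_{n,s}-k_{n,s}&\text{if $b=1$,}\\
\min J_{n,s}+k_{n,s}&\text{if $b=0$.}
\end{cases}
\]
Let $X_s$ take the value $b$ exactly at the \emph{markers}
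$x_{1,s},x_{2,s},\ldots$

\emph{The markers stay in their blocks and settle.} The value $u_{e,n,s}$
lies in one of $n+3$ regions: before $I_{n+1}$, in one of its blocks, or
after it. As $s$ grows, $\alpha_{e,s}\restr m_n$ is lexicographically
nondecreasing. While this prefix stays the same, $u_{e,n,s}$ can move only
to the left if $b=1$ and only to the right if $b=0$. So the pair consisting
of the prefix and the region never returns to a value it has left, and it
changes fewer than $(n+3)2^{m_n}$ times. The block $J_{n+1,s}$ changes only
when this pair changes for some $e<n$, and therefore
\begin{equation}\label{eq:count}
k_{n,s}\leq\ell_n-n.
\end{equation}
It follows that $x_{n,s}\in J_{n,s}$, that the $X_s$ are uniformly recursive,
and that each marker reaches a final position $x_n\in I_n$. Let
$X=\lim_sX_s$. This set is infinite and coinfinite.

\emph{The set $X$ is left-r.e.} Suppose that $X_s\neq X_{s+1}$, and let $n$
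be least such that the $n$-th marker moves. Its block does not change, since
otherwise $n>1$ and $k_{n-1,s+1}\neq k_{n-1,s}$, which would move the
previous marker. So it takes one step within its block, to the left if $b=1$
and to the right if $b=0$. In both cases two adjacent bits change from $01$
to $10$ and no earlier bit changes. Hence $X_s<_\lex X_{s+1}$.

\emph{The set $X$ is minimal if $b=1$ and maximal if $b=0$.} Otherwise there
is an $e$ such that $D=\{x:\alpha_e(x)=b\}$ satisfies
\[
\emptyset\subset^*D\subset^*\{x_1,x_2,\ldots\}.
\]
Then $x_n\notin D$ and $x_{n+1}\in D$ for infinitely many $n$. Take such an
$n>e$ so large that every element of $D$ from $m_n$ on is a marker. The least
of these elements is $x_{n+1}$. For large $s$ we get
$u_{e,n,s}=x_{n+1}=x_{n+1,s}\in J_{n+1,s}$, contrary to the choice
of~$J_{n+1,s}$.
\end{proof}

\noindent
By \eqref{eq:count}, the minimal set just built avoids the infinite recursive
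set $\{m_2,m_3,\ldots\}$. With Theorem~\ref{thm:singleton} we recover the
positive half of \cite[Theorem~6.5]{ST14}.

\begin{cor}
Some minimal left-r.e.\ set is its own index set in a universal left-r.e.\
numbering.
\end{cor}

\section*{Summaries}

\noindent
{\bf Meti a\^\j ojn en si mem per elementaj rimedoj.}
La artikolo donas pli simplajn pruvojn de tri teoremoj de Stephan kaj Teutsch
pri maldekstre rekursive enumereblaj aroj. Ili temas pri hazardaj indeksaj
aroj, pri aroj kiuj egalas al sia propra indeksa aro, kaj pri la ekzisto de
minimumaj kaj maksimumaj aroj.

\medskip
\noindent
{\bf Selbstbezug mit elementaren Mitteln.}
Die Arbeit gibt einfachere Beweise f\"ur drei S\"atze von Stephan und Teutsch
\"uber links-r.a.\ Mengen. Eine gierige Auswahl in einem rekursiven Baum
liefert eine zuf\"allige Indexmenge, der Satz \"uber einelementige Klassen
kommt ohne Friedberg-Numerierung aus, und das Schubfachprinzip ergibt sowohl
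minimale als auch maximale Mengen.

\end{document}
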